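\documentclass[amsmath,amssymb]{revtex4}
\begin{document}

\title{Acceleration radiation to all orders in the inverse atomic gap:
Killing horizons and the Lorentz violating bumblebee black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the acceleration radiation of a two-level atom falling into a black
hole, using the exact trajectory and exact scalar modes. The logarithm of the
absorption-to-emission ratio equals its Hawking value plus an asymptotic series
in odd powers of the inverse gap $1/\omega$. We obtain the first coefficient
covariantly for any nondegenerate Killing horizon, rotating or not, in any
dimension and for any crossing worldline. Apart from terms already present in
flat spacetime, it is a component of the Ricci tensor. For radial infall in a
static spherical geometry we sum the leading terms of every order. All pure
powers of $\nu/\omega$, with $\nu$ the field frequency, combine into a ratio of
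Komar masses, and the series determines every Taylor coefficient of the metric
at the horizon. For the bumblebee black hole these powers cancel. Detailed
balance first fails at order $\omega^{-3}$, with an explicit coefficient that
separates the Lorentz violating parameter from the mass. The horizon brightened
acceleration radiation (HBAR) entropy of this black hole has no logarithmic or
square-root correction at any order.
\end{abstract}
\maketitle

\section{Introduction}

Black holes have an entropy and a temperature \cite{BEK,HAW}, and an accelerated
detector finds the Minkowski vacuum thermal \cite{UNR}. Quantum optics connects
these facts. An atom falling through the Boulware vacuum can become excited while
emitting a quantum. When its gap $\omega$ is large, the spectrum is Planckian in
the field frequency $\nu$, at the Hawking temperature \cite{SCULLY}. An
accelerated mirror has a similar effect on a stationary atom \cite{MIRROR}. The
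entropy of this horizon brightened acceleration radiation (HBAR) obeys an area
law. These leading results have been traced to near-horizon conformal symmetry
and extended to rotating black holes \cite{CQM}.

The corrections at finite gap are less well understood. Calculations beyond the
near-horizon approximation report terms of relative order $\nu/\omega$, and
entropy corrections resembling those of quantum gravity \cite{SMG}. Rahaman
\cite{RAH} studied the Lorentz violating black hole of bumblebee gravity in this
way. He found a Planck factor that depends on the Lorentz violating parameter
$\ell$, a correction of order $\nu/\omega$, and terms $A^{1/2}$ and $\ln A$ in
the HBAR entropy, where $A$ is the horizon area. Another bumblebee solution is
treated at leading order in \cite{NEWBB}.

Recent work has refined the static spherical problem. Pantig, Uktamov,
\"Ovg\"un and Ahmedov \cite{PUOA} expand the outgoing phase in proper time. They
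notice that for Schwarzschild a factor $1/r$ in the mode cancels the
$\nu/\omega$ term, and stress that this is not a result for a complete scattering
mode. Lobos and Pantig \cite{LP} also find that the first correction depends on
the radial weight of the field. Reference \cite{CURV} relates the correction to
horizon curvature. Ara\'ujo Filho, Heidari and Barros \cite{AHB} recover two
horizon derivatives of the metric from photon counts, and describe a first
finite-gap calculation with the regular scalar mode by Uktamov et al. We
therefore claim no priority for first-order results on radial infall in static
spherical backgrounds.

The equivalence principle has mostly been tested in this setting by comparing
Planck factors. That test is weak, because the Planck factor depends on the
geometry only through the surface gravity. A sharper test compares the
corrections with those of flat spacetime. We carry it out for an arbitrary
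nondegenerate Killing horizon, with the result (\ref{FIRST}). Our other main
results are the all-order formula (\ref{KOMAR}), the first nonvanishing
corrections (\ref{BBP}) and (\ref{BBB}) for the bumblebee black hole, and the
entropy (\ref{ENT}). The last three replace the corresponding expressions of
\cite{RAH}.

Section II recalls the bumblebee black hole. Section III puts a general horizon
in regular form, and Section IV solves the Klein--Gordon equation there. The
probabilities are computed in Section V and the entropy in Section VI. Section
VII concludes. We set $G=c=\hbar=k_B=1$ and use signature $(-,+,\dots,+)$.

\section{The Lorentz violating bumblebee black hole in brief}

In bumblebee gravity a vector field coupled to the Ricci tensor acquires a vacuum
expectation value \cite{KOS}. For a radial expectation value the theory has the
solution \cite{CAS}
\begin{equation}
ds^2=-\Big(1-\frac{2M}{r}\Big)dt^2+\frac{(1+\ell)\,dr^2}{1-2M/r}+r^2d\Omega_2^2,
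\qquad \ell>-1 .
\end{equation}
It belongs to the class of static spherical metrics
\begin{equation}
ds^2=-F(z)\,dt^2+\frac{dz^2}{F(z)}+r(z)^2d\Omega_{D-2}^2,\qquad
F(0)=0,\quad F'(0)=2\kappa>0, \label{STATIC}
\end{equation}
where we take $F$ and $r>0$ analytic at $z=0$. Indeed, with
$z=\sqrt{1+\ell}\,(r-2M)$,
\begin{equation}
F=\frac{z}{a+z},\qquad r=\frac{a+z}{\sqrt{1+\ell}},\qquad
a=2M\sqrt{1+\ell}=\frac1{2\kappa}. \label{BB}
\end{equation}
For (\ref{STATIC}) the Komar mass inside a sphere is a constant multiple of
\begin{equation}
\mathcal K=r^{D-2}F',\qquad\text{and}\qquad
R^t{}_t=-\frac{\mathcal K'}{2r^{D-2}} . \label{KDEF}
\end{equation}
The bumblebee metric is not Ricci flat for $\ell\neq0$. Nevertheless
$\mathcal K=a/(1+\ell)$ is constant, so $R^t{}_t=0$.

\section{The background in horizon-regular form}

Consider a smooth spacetime with a future Killing horizon, generated by $\chi$,
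of constant surface gravity $\kappa>0$. No field equation or further symmetry is
assumed. In Gaussian null coordinates \cite{GNC},
\begin{equation}
ds^2=-F\,dv^2+2\,dv\,dz+2z\,h_A\,dv\,dx^A+\gamma_{AB}\,dx^Adx^B,\qquad
F=2\kappa z+F_2z^2+O(z^3). \label{GN}
\end{equation}
Here $\chi=\partial_v$, the exterior is $z>0$, and the coefficients depend on $z$
and $x^A$. The metric (\ref{STATIC}) takes this form with $dv=dt+dz/F$ and
$h_A=0$. We have $\sqrt{-g}=\sqrt\gamma$, and the nonzero inverse components are
\begin{equation}
g^{vz}=1,\qquad g^{zz}=F+z^2h^2,\qquad g^{zA}=-zh^A,\qquad g^{AB}=\gamma^{AB}.
\end{equation}
Below, $\nabla$ without spacetime indices and the dot product refer to
$\gamma_{AB}$, and $\theta=\partial_z\ln\sqrt\gamma$.

We need one curvature component. With
$\Omega_{ab}=\partial_a\chi_b-\partial_b\chi_a$, a Killing vector satisfies
$R^a{}_b\chi^b=\partial_b(\sqrt\gamma\,\Omega^{ab})/(2\sqrt\gamma)$. From
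(\ref{GN}),
\begin{equation}
\Omega^{vz}=-2\kappa-(2F_2+h^2)z+O(z^2),\quad \Omega^{vA}=h^A+O(z),\quad
\Omega^{zA}=O(z^2),\quad \Omega^{AB}=O(z).
\end{equation}
Hence, on the horizon,
\begin{equation}
R_{ab}\chi^b=\mathcal R\,\chi_a,\qquad
\mathcal R=\tfrac12\nabla\!\cdot h-\tfrac12h^2-F_2-\kappa\theta . \label{RIC}
\end{equation}
For (\ref{STATIC}), $\mathcal R$ is the horizon value of $R^t{}_t$.

\section{Solution of the Klein--Gordon equation}

Let $\nu>0$ be the frequency with respect to $\chi$, and put
\begin{equation}
\sigma=\nu/\kappa,\qquad q=i\sigma .
\end{equation}
An \emph{outgoing mode} is an exact exterior solution of $(\Box-m_0^2)\phi=0$ of
the form
\begin{equation}
\phi=e^{-i\nu v}z^{q}\,\Psi(z,x),\qquad \Psi=\psi(x)+z\,\psi_1(x)+\cdots,
\label{MODE}
\end{equation}
with $\Psi$ smooth up to $z=0$.

For (\ref{STATIC}) such modes exist for every spherical harmonic $Y$. Writing
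$\phi=e^{-i\nu t}\varphi(z)Y$ gives
\begin{equation}
(r^{D-2}F\varphi')'+r^{D-2}\Big(\frac{\nu^2}{F}-\Lambda\Big)\varphi=0,\qquad
\Lambda=\frac{L}{r^2}+m_0^2,\quad L=l(l+D-3). \label{RAD}
\end{equation}
The horizon is a regular singular point with exponents $\pm q/2$, and the
Frobenius solution with exponent $q/2$ gives (\ref{MODE}). This mode has no
component falling through the future horizon. For $\nu>m_0$ in the bumblebee
geometry it describes a quantum that reaches infinity, and $|\psi|^2$ contains
the greybody factor; compare \cite{AHB}. The separated outgoing modes of
Kerr--Newman also have the form (\ref{MODE}).

In the general metric (\ref{GN}),
\begin{equation}
\Box\phi=(2\partial_z+\theta)\partial_v\phi
+(\partial_z+\theta)\big(g^{zz}\partial_z\phi-z\,h\!\cdot\!\nabla\phi\big)
+\nabla\!\cdot\!\big(\nabla\phi-z\,h\,\partial_z\phi\big).
\end{equation}
Insert (\ref{MODE}), so that $\partial_v=-\kappa q$. The terms of order $z^{q-1}$
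cancel, and those of order $z^q$ give
\begin{equation}
2\kappa(1+q)\psi_1+\big[\kappa q\theta+q(1+q)(F_2+h^2)-q\nabla\!\cdot h-m_0^2\big]\psi
-(1+2q)\,h\!\cdot\!\nabla\psi+\nabla^2\psi=0 .
\end{equation}
Introduce the unitary covariant derivative
$\mathcal D_A=\nabla_A-\frac{i\sigma}{2}h_A$. Then
$\mathcal D^2=\nabla^2-q\,h\!\cdot\!\nabla-\frac q2\nabla\!\cdot h+\frac{q^2}4h^2$,
and the last equation becomes
\begin{equation}
2\kappa(1+q)\psi_1=-\mathcal D^2\psi+(1+q)\,h\!\cdot\!\mathcal D\psi
+\Big[m_0^2+\sigma^2\Big(F_2+\frac{h^2}4\Big)+i\sigma\mathcal R\Big]\psi .
\label{PSI1}
\end{equation}
The imaginary part of the bracket is exactly the Ricci component (\ref{RIC}).

\section{Computation of emission and absorption probabilities}

\subsection{Expansion to all orders}

Let the atom follow a smooth timelike worldline with velocity $u$, crossing the
horizon at proper time $\tau=0$. Put $s=-\tau$ and $E=-\chi\cdot u$; at the
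crossing $E>0$. We use the monopole interaction of \cite{SCULLY}, with coupling
$\mathcal G$. It is switched on outside the horizon by a smooth function
$\Theta(s)$, which equals one near $s=0$ and vanishes for large $s$.

To lowest order in $\mathcal G$, the probabilities of excitation with absorption
and with emission of a quantum are
\begin{equation}
P^a=\mathcal G^2|I(\omega)|^2,\qquad P^e=\mathcal G^2|I(-\omega)|^2,\qquad
I(k)=\int_0^\infty ds\,\Theta(s)\,\phi(s)\,e^{-iks}. \label{PROB}
\end{equation}
All expansions below are for $\omega\to\infty$ with the mode and the worldline
fixed.

Since $z=Es+O(s^2)$, we have $\phi(s)=s^qf(s)$ with $f$ smooth. Its Taylor
coefficients $f_n$ satisfy $|f_0|=|\psi|$ at the crossing point. The standard
endpoint argument \cite{ERD} now applies. For any $N$, write
$\Theta f=e^{-s}\Pi(s)+s^{N+1}\vartheta(s)$, where $\Pi$ is a polynomial and all
derivatives of the smooth function $\vartheta$ decay exponentially. The second
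term can be integrated by parts $N+1$ times without boundary terms, so it
contributes $O(|k|^{-N-1})$. A term $s^ne^{-s}$ contributes
$\Gamma(n+1+q)(1+ik)^{-n-1-q}$. Expanding in $1/k$ gives
\begin{equation}
I(k)=\Gamma(1+q)(ik)^{-1-q}\Big[\sum_{n<N}\frac{(1+q)_nf_n}{(ik)^n}+O(|k|^{-N})\Big],
\label{ASY}
\end{equation}
where $(\,\cdot\,)_n$ is the rising factorial.

Use $|\Gamma(1+q)|^2=\pi\sigma/\sinh\pi\sigma$ and
$|(\pm i\omega)^{-q}|^2=e^{\pm\pi\sigma}$. With the upper sign for absorption,
\begin{equation}
P^{a,e}\sim P_0^{a,e}\,\Big|\sum_{n\ge0}\frac{(1+q)_nf_n}{(\pm i\omega)^n}\Big|^2,
\qquad
P_0^e=e^{-2\pi\sigma}P_0^a=\frac{2\pi\sigma\,\mathcal G^2}{\omega^2(e^{2\pi\sigma}-1)} .
\label{ALL}
\end{equation}
No coefficient depends on $\Theta$. The two series differ only by
$\omega\to-\omega$. Therefore, when $\psi\neq0$,
\begin{equation}
\mathcal B\equiv\ln\frac{P^a}{P^e}\sim2\pi\sigma+\frac{\mathcal B_1}{\omega}
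+\frac{\mathcal B_3}{\omega^3}+\frac{\mathcal B_5}{\omega^5}+\cdots . \label{ODD}
\end{equation}
This form persists if the probabilities are first summed over finitely many modes
of frequency $\nu$, or over a compact family of worldlines.

\subsection{The first correction and the equivalence principle}

Let a dot denote $d/d\tau$ at the crossing. Differentiating
$E=F\dot v-\dot z-z\,h\!\cdot\!\dot x$ and using $\dot z=-E$ gives
\begin{equation}
\frac{\ddot z}{2E}=-\kappa\dot v+\frac12h\!\cdot\!\dot x-\frac{\dot E}{2E}.
\end{equation}
Now expand $f=e^{-\kappa qv}(z/s)^q\Psi$, with
$z/s=E[1+s\ddot z/(2E)+\cdots]$. Up to a common phase, $f_0=\psi$ and
\begin{equation}
f_1=q\Big(\kappa\dot v+\frac{\ddot z}{2E}\Big)\psi+E\psi_1-\dot x\!\cdot\!\nabla\psi
=E\psi_1-\dot x\!\cdot\!\mathcal D\psi-\frac{q\dot E}{2E}\psi .
\end{equation}
The first correction in (\ref{ALL}) is
$\pm(2/\omega)\,\mathrm{Im}[(1+q)\bar\psi f_1]$. Substitute (\ref{PSI1}) and use
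$E\mathcal R=-R_{ab}\chi^au^b$. For every nondegenerate Killing horizon, outgoing
mode and crossing worldline, we obtain
\begin{equation}
\boxed{\;\frac{P^{a,e}}{P_0^{a,e}}=|\psi|^2\pm\frac1\omega\left[2\mathcal T
-\sigma|\psi|^2\Big(\frac{R_{ab}\chi^au^b}{\kappa}+\frac{\dot E}{E}\Big)\right]
+O(\omega^{-2}),\;} \label{FIRST}
\end{equation}
where
\begin{equation}
\mathcal T=-\mathrm{Im}\big[(1+i\sigma)\,\bar\psi\,w\!\cdot\!\mathcal D\psi\big]
-\frac{E}{2\kappa}\,\mathrm{Im}\big[\bar\psi\,\mathcal D^2\psi\big],\qquad
w^A=\dot x^A-\frac{E}{2\kappa}h^A . \label{KIN}
\end{equation}
These expressions do not depend on the choice of horizon cross-section. Under
$v=v'+j(x)$ one has $h\to h-2\kappa\nabla j$, $\dot x\to\dot x-E\nabla j$ and
$\psi\to e^{-i\nu j}\psi$. Thus $w$ is unchanged and $\mathcal D\psi$ transforms
like $\psi$.

The two parts of $\mathcal T$ describe the transverse motion of the atom and the
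transverse spreading of the mode. The term $\dot E/E$ is due to proper
acceleration and vanishes on geodesics. All three occur at a Rindler horizon in
flat spacetime, where $\mathcal D=\nabla$. Equation (\ref{FIRST}) is therefore a
quantitative equivalence principle:

\emph{Through relative order $1/\omega$, the flat spacetime probabilities hold
with $\nabla$ replaced by $\mathcal D$ if and only if $R_{ab}\chi^b=0$ at the
crossing point (assuming $\psi\ne0$ there).}

The term $\mathcal T$ drops out in two natural situations.

(i) In the geometry (\ref{STATIC}), sum over a multiplet of spherical harmonics.
Then $\sum\bar Y\nabla Y=0$ and $\bar Y\nabla^2Y$ is real, so $\sum\mathcal T=0$
for every worldline, radial or not.

(ii) On a horizon with closed cross-sections, average over a compact family of
atoms. Suppose that $w$ has zero mean at each point, and that the Killing energy
delivered per unit area is uniform. The first part of $\mathcal T$ then averages
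to zero pointwise. The second averages to zero for every mode, because
$\int\bar\psi\mathcal D^2\psi=-\int|\mathcal D\psi|^2$ is real.

In either case, for freely falling atoms,
\begin{equation}
\mathcal B=\frac{2\pi\nu}{\kappa}
-\frac{2\nu}{\kappa^2\omega}\,\big\langle R_{ab}\chi^au^b\big\rangle+O(\omega^{-3}),
\label{AVG}
\end{equation}
where the average over atoms is weighted by $|\psi|^2$. Hawking detailed balance
thus holds up to $O(\omega^{-3})$ for every Ricci flat black hole, including Kerr
with the stream (ii). It does so for the bumblebee black hole as well, for any
$\ell$.

If $R_{ab}X^aX^b\ge0$ for timelike $X$, then taking $X=\chi+\epsilon u$ and
$\epsilon\to0^+$ gives $R_{ab}\chi^au^b\ge0$. Under the strong energy condition,
the first correction can therefore only make the radiation hotter.

As a check, take the two-dimensional Schwarzschild metric, for which
$\mathcal R=-F_2=4\kappa^2$. Equation (\ref{AVG}) gives $\mathcal B_1=8E\nu$, in
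agreement with the constant-amplitude calculations \cite{SCULLY,PUOA,LP}. Their
$\nu/\omega$ term is the Ricci curvature of the reduced spacetime.

\subsection{Radial infall: the leading terms of every order}

Consider a radial geodesic of (\ref{STATIC}) with $\psi\neq0$. Put $\xi=Es$ and
$\epsilon=E^{-2}$. Then
\begin{equation}
\frac{dz}{d\xi}=y\equiv\sqrt{1-\epsilon F},\qquad \frac{dt}{d\xi}=-\frac1F .
\end{equation}
Along the worldline the mode is proportional to
$\Phi(\xi)=e^{-i\nu t}\varphi$, and $d/dz$ acting on $\varphi$ becomes
$y^{-1}(\partial_\xi-i\nu/F)$ acting on $\Phi$. With primes now denoting
$d/d\xi$, equation (\ref{RAD}) turns into
\begin{equation}
(p\Phi')'-i\nu(2\alpha\Phi'+\alpha'\Phi)-(\epsilon\nu^2\alpha+U)\Phi=0,\qquad
\alpha=\frac{r^{D-2}}{y},\quad p=F\alpha,\quad U=y^2\alpha\Lambda . \label{ODE}
\end{equation}
Write $\Phi=\xi^q\sum_n b_n\xi^n/(1+q)_n$ with $b_0=1$. Let $p_j$, $\alpha_j$,
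$U_j$ be the Taylor coefficients, so that $p_0=0$ and $p_1=2\kappa\alpha_0$.
Comparing powers of $\xi$ gives
\begin{equation}
Np_1b_N=-\sum_{j=1}^N(\mu+1)_{j-1}\Big[p_{j+1}\mu(\mu+j)-\kappa q\,\alpha_j(2\mu+j)
+\epsilon\kappa^2q^2\alpha_{j-1}-U_{j-1}\Big]b_{N-j}, \label{REC}
\end{equation}
where $\mu=N-j+q$ in each term. By (\ref{ALL}),
\begin{equation}
\ln\frac{P^{a,e}}{P_0^{a,e}|\psi|^2}\sim2\,\mathrm{Re}\sum_{n\ge1}\frac{d_n}{(ik)^n},
\qquad \sum_{n\ge1}d_n\zeta^n=\ln\sum_{n\ge0}b_n\zeta^n,\qquad k=\pm\frac\omega E .
\label{LOG}
\end{equation}
The $b_n$ and $d_n$ are polynomials in $q$, $L$ and $m_0^2$ with real
coefficients. Consequently, \emph{the coefficient of $\omega^{-n}$ in
(\ref{LOG}) is a polynomial in $\nu$ with the parity of $n$.}

We now find its leading terms, by a WKB argument in frequency space. Give $\nu$
weight one, and give $L$ and $m_0^2$ weight two. All manipulations that follow
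are identities of formal series in $1/k$.

The termwise transform in (\ref{ASY}) sends $\Phi$ to a multiple of
$\mathcal A=k^{-1-q}\sum b_n(ik)^{-n}$. It sends $\xi$ to $i\partial_k$ and
$-i\partial_\xi$ to $k$. Put
\[
X=i\partial_k\ln\mathcal A=\sum_{n\ge1}X_nk^{-n},\qquad
W=\epsilon\nu^2\alpha+U .
\]
Then (\ref{ODE}) is the case $\hbar=1$ of
\begin{equation}
k\,p(\hat X)\,k-\nu\big[\alpha(\hat X)\,k+k\,\alpha(\hat X)\big]+W(\hat X)=0,\qquad
\hat X=X+i\hbar\,\partial_k, \label{RICC}
\end{equation}
where the operators act on the constant function $1$. Here $\hbar$ is a
bookkeeping parameter.

The coefficient of $k^{2-n}$ in (\ref{RICC}) is $p_1X_n$ plus terms containing
only earlier coefficients. Hence $X$ is unique. The equation is homogeneous when
$k$ and $\hbar$ have weight one, so $X_n$ is a homogeneous polynomial of weight
$n$ in $\nu$, $L$, $m_0^2$ and $\hbar$.

Expand $X=X^{(0)}+\hbar X^{(1)}+\cdots$. For a power series $G$ and a function
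$g(k)$,
\begin{equation}
G(\hat X)g=G(X)g+i\hbar\big[G'(X)\,\partial_kg+\tfrac12G''(X)(\partial_kX)\,g\big]+O(\hbar^2),
\end{equation}
as follows by induction on monomials. With $H(\xi,k)=pk^2-2\nu\alpha k+W$, the
first two orders of (\ref{RICC}) are
\begin{equation}
H(X^{(0)},k)=0,\qquad
H_\xi X^{(1)}+\frac i2\big(H_{\xi\xi}\,\partial_kX^{(0)}+H_{\xi k}\big)=0 .
\end{equation}
Thus $X^{(0)}$ is real and
$X^{(1)}=-\frac i2\frac{d}{dk}\ln H_\xi(X^{(0)},k)$.

Since $\partial_k\ln|\mathcal A|^2=2\,\mathrm{Im}X$, the series $X^{(0)}$ does not
contribute to the probabilities. The coefficient of $\omega^{-n}$ in (\ref{LOG})
therefore has weight at most $n$. Its weight-$n$ part comes from $X^{(1)}$, that
is, from $|\mathcal A|^2\propto1/H_\xi$.

To evaluate this, note that
$\epsilon H/\alpha=(k-\epsilon\nu)^2-y^2(k^2-\epsilon\Lambda)$. Use $F$ as the
radial coordinate. For absorption, $H$ vanishes at the root $F_*=O(1/\omega)$ of
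\begin{equation}
(E^2-F_*)\Big(1-\frac{\Lambda(F_*)}{\omega^2}\Big)=\Big(E-\frac\nu\omega\Big)^2 .
\label{ROOT}
\end{equation}
At that point $H_\xi=\epsilon\mathcal K[\omega^2-\Lambda+(E^2-F)\partial_F\Lambda]$.
The terms of highest weight in every order of (\ref{LOG}) therefore sum to
\begin{equation}
\boxed{\;\Big[\ln\frac{P^a}{P_0^a|\psi|^2}\Big]_{\rm top}
=-\ln\frac{\mathcal K(F_*)}{\mathcal K(0)}
-\ln\Big[1-\frac{\Lambda-(E^2-F)\,\partial_F\Lambda}{\omega^2}\Big]_{F=F_*}.\;}
\label{KOMAR}
\end{equation}
For emission, replace $\omega$ by $-\omega$. Two consequences follow.

First, set $L=m_0=0$. Then $F_*=2E\nu/\omega-\nu^2/\omega^2$, which can be
inverted as a series in $\nu/\omega$. The pure powers $(\nu/\omega)^n$ sum to
$-\ln[\mathcal K(F_*)/\mathcal K(0)]$. By (\ref{KDEF}), \emph{they vanish for all
$n$ if and only if $R^t{}_t=0$ near the horizon.}

Second, the terms of (\ref{KOMAR}) that are linear in $L$ and free of $m_0$ are
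\begin{equation}
-\frac{L}{\omega^2}\,\mathcal K\,\frac{d}{dF}\Big[\frac{E^2-F}{r^2\mathcal K}\Big],
\qquad\text{evaluated at } F=\frac{2E\nu}{\omega}-\frac{\nu^2}{\omega^2}.
\end{equation}
The Planck factor gives $\kappa$, and the pure powers give
$\mathcal K(F)/\mathcal K(0)$. If the horizon radius is known, one integration of
the last expression gives $r(F)$. Then $dF/dz=\mathcal K/r^{D-2}$, with
$\mathcal K(0)=2\kappa\,r(0)^{D-2}$, gives $F(z)$. \emph{For a single infall
energy, the expansions of $P^e/|\psi|^2$ for all $\nu$ and $l$, together with the
horizon area, determine every Taylor coefficient of the metric (\ref{STATIC}) at
the horizon.}

\subsection{The bumblebee black hole}

Choose units with $a=1$, and put $\varrho=1+z$ and $\delta=1/(2E^2)$. After
multiplying (\ref{ODE}) by $1+\ell$, its coefficients are
\begin{equation}
\alpha=\frac{\varrho^2}{y},\qquad p=\frac{\varrho^2-\varrho}{y},\qquad
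U=y(\lambda+m_0^2\varrho^2),\qquad \lambda=(1+\ell)\,l(l+1).
\end{equation}
Thus $M$ and $\ell$ enter only through $a$ and $\lambda$. In particular, for
$l=0$ the ratios $P^{a,e}/|\psi|^2$ equal those of a Schwarzschild black hole of
mass $M\sqrt{1+\ell}$, at every gap. The radial $s$-wave response cannot
distinguish Lorentz violation from a change of mass.

The geodesic satisfies $\varrho'=y$ and $\varrho''=-\delta/\varrho^2$, whence
\begin{align}
\varrho&=1+\xi-\tfrac{\delta}{2}\xi^2+\tfrac{\delta}{3}\xi^3
-\tfrac{3\delta+\delta^2}{12}\xi^4+\cdots,\nonumber\\
\alpha&=1+(2+\delta)\xi+(1+\delta^2)\xi^2
+\big(\delta^3-\tfrac23\delta^2-\tfrac13\delta\big)\xi^3+\cdots,\nonumber\\
p&=\xi+\big(1+\tfrac\delta2\big)\xi^2+\big(\tfrac12\delta^2-\tfrac23\delta\big)\xi^3
+\big(\tfrac12\delta^3-\tfrac23\delta^2+\tfrac5{12}\delta\big)\xi^4+\cdots,\\
U_0&=\lambda+m_0^2,\qquad U_1=-\delta\lambda+(2-\delta)m_0^2,\qquad
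U_2=\delta\lambda+(1-2\delta)m_0^2 .\nonumber
\end{align}

Because $\mathcal K$ is constant, no power $(\nu/\omega)^n$ occurs in
(\ref{LOG}). By parity, the $\omega^{-1}$ term then vanishes, the $\omega^{-2}$
term is independent of $\nu$, and the $\omega^{-3}$ term is linear in $\nu$. It
suffices to solve (\ref{REC}) modulo $q^2$. Define
\begin{equation}
C=\alpha_2-2p_3=1+\tfrac43\delta,\qquad
\tilde C=3p_4-\tfrac32\alpha_3=\tfrac74\delta-\delta^2 .
\end{equation}
Using $\alpha_1=2p_2$ and $\kappa=1/2$, we find
\begin{align}
b_1&=U_0,\nonumber\\
2b_2&=(U_0-2p_2)b_1+U_1+q(C+U_1),\\
3b_3&=(U_0-6p_2)b_2-\big[2(3p_3-U_1)+q(3p_3-U_1-4C)\big]b_1+2U_2+q(3U_2-2\tilde C).
\nonumber
\end{align}
With $d_2=b_2-b_1^2/2$ and $d_3=b_3-b_1b_2+b_1^3/3$, this gives
\begin{align}
\mathrm{Re}\,d_2&=-p_2U_0+\tfrac12U_1=-(1+\delta)\lambda-\delta m_0^2,\nonumber\\
\sigma^{-1}\mathrm{Im}\,d_3&=U_0(C-p_3)-p_2(C+U_1)+U_2-\tfrac23\tilde C
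=(1+4\delta)\lambda-(1+3\delta). \label{D23}
\end{align}
The series (\ref{LOG}) begins
$-2\,\mathrm{Re}\,d_2/k^2-2\,\mathrm{Im}\,d_3/k^3$. Restoring $a$, we obtain
\begin{equation}
\frac{P^{a,e}}{P_0^{a,e}|\psi|^2}=1+\frac{(2E^2+1)\lambda+m_0^2a^2}{(\omega a)^2}
\pm\frac{\sigma E\,[\,2E^2+3-2(E^2+2)\lambda\,]}{(\omega a)^3}+O(\omega^{-4}),
\label{BBP}
\end{equation}
where $\sigma=4M\nu\sqrt{1+\ell}$. The detailed balance exponent is
\begin{equation}
\boxed{\;\mathcal B=8\pi M\nu\sqrt{1+\ell}
+\frac{\nu E\,[\,2E^2+3-2(E^2+2)(1+\ell)\,l(l+1)\,]}{(1+\ell)M^2\omega^3}
+O(\omega^{-5}).\;} \label{BBB}
\end{equation}

Every term in (\ref{D23}) has an independent check. The terms containing
$\lambda$ and $m_0^2$ follow from (\ref{KOMAR}) with
$\Lambda=\lambda(1-F)^2+m_0^2$. For $\lambda=m_0=0$, equation (\ref{ODE})
integrates at first order in $q$ to
\[
\Phi'=q\,\frac{\alpha+1}{2p}
=q\Big[\frac1\xi+\Big(\frac12+\frac{2\delta}3\Big)\xi-\frac{1+3\delta}2\,\xi^2+\cdots\Big],
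\]
which gives $b_3=-(1+3\delta)q$ again.

For $\ell\geq0$ and large gap, the $s$-wave is slightly colder than the Hawking
temperature and each higher multipole is slightly hotter. Comparing two
multipoles isolates the Lorentz violation. For atoms released from rest at
infinity ($E=1$),
\begin{equation}
\lim_{\omega\to\infty}\frac{\mathcal B|_{l}-2\pi\sigma}{\mathcal B|_{l=0}-2\pi\sigma}
=1-\frac65(1+\ell)\,l(l+1).
\end{equation}
This ratio is independent of the black hole mass, the field mass and frequency,
the coupling and the greybody factor.

\section{Computation of the modified HBAR entropy}

We adopt the statistical model of \cite{SCULLY,RAH}. Atoms are injected radially
at random times, and the occupation probabilities of each mode obey
\begin{equation}
\dot\rho_n=-\Gamma_e\big[(n+1)\rho_n-n\rho_{n-1}\big]
-\Gamma_a\big[n\rho_n-(n+1)\rho_{n+1}\big],\qquad
\Gamma_a/\Gamma_e=e^{\mathcal B}.
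\end{equation}
Dots now denote derivatives with respect to $t$. The steady state is
$\rho_n^S=(1-e^{-\mathcal B})e^{-n\mathcal B}$. The HBAR entropy flux is defined
by using this state inside the logarithm of the von Neumann expression:
\begin{equation}
\dot S=-\sum_{\rm modes}\sum_n\dot\rho_n\ln\rho_n^S
=\sum_{\rm modes}\frac{\mathcal B}{\nu}\,\nu\dot{\bar n}.
\end{equation}

The power $\sum\nu\dot{\bar n}$ is converted to an equivalent change of mass by
equating it to $\eta\dot M$, where $\eta M$ is the energy of the black hole.
Reference \cite{RAH} takes $\eta=1$, while the Iyer--Wald energy has
$\eta=\sqrt{1+\ell}$ \cite{AN}. In either case,
\begin{equation}
\frac{dS}{da}=\frac{\eta}{2\sqrt{1+\ell}}\;\overline{\mathcal B/\nu}, \label{DSDA}
\end{equation}
where the bar denotes the mean weighted by power. To integrate this, one must
specify which modes radiate as $a$ varies. We take finitely many modes, each with
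a fixed share of the power, a fixed $l$, and either a fixed $\nu$ or a fixed
$\sigma$.

By Section V\,C and dimensional analysis, each $\mathcal B_n$ is a finite sum of
monomials
\begin{equation}
\nu^{j}\,m_0^{2j'}\,\lambda^{j''}a^{\,j+2j'-n},\qquad n,\ j\ \text{odd},\qquad
j+2j'+2j''\le n,
\end{equation}
with coefficients that depend only on $E$. A monomial with $j+2j'=n$ would have
highest weight and $j''=0$. For $L=0$ and constant $\mathcal K$, however,
(\ref{KOMAR}) reduces to $-\ln(1-m_0^2/\omega^2)$, which has no odd terms. Hence
$j+2j'\le n-2$.

At fixed $\nu$, the corresponding term of $\mathcal B/\nu$ scales as
$a^{j+2j'-n}$. At fixed $\sigma$, it scales as $a^{2j'+1-n}$. Both exponents are
even and at most $-2$. In particular, the powers $a^{-1}$ and $a^0$, which would
integrate to $\ln A$ and $A^{1/2}$, never occur.

Insert (\ref{BBB}) in (\ref{DSDA}) and use $a^2=(1+\ell)A/4\pi$. Up to an additive
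constant,
\begin{equation}
\boxed{\;S=\eta\sqrt{1+\ell}\,\frac A4
-\frac{4\sqrt\pi\,\eta E\,[\,2E^2+3-2(E^2+2)\bar\lambda\,]}{(1+\ell)\,\omega^3\sqrt A}
+O(\omega^{-5}).\;} \label{ENT}
\end{equation}
\emph{At every order in $1/\omega$, the correction is a finite combination of
$A^{-1/2},A^{-3/2},\dots$}

The leading term agrees with \cite{RAH} for $\eta=1$, and with the thermodynamic
entropy of \cite{AN} for $\eta=\sqrt{1+\ell}$. The $A^{1/2}$ and $\ln A$ terms of
\cite{RAH} are both of order $1/\omega$. They are absent once the mode and the
trajectory are expanded consistently, and the same holds for Schwarzschild.
Logarithms that arise from a quantum corrected relation between $\kappa$ and $M$
\cite{SMG2} are a different effect, which this argument does not exclude.

\section{Conclusion}

We have computed the acceleration radiation of an infalling atom beyond the
near-horizon approximation, with controlled remainders. On any nondegenerate
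Killing horizon, the first correction consists of flat spacetime terms and a
single Ricci component. For radial infall in a static spherical geometry, the
leading terms of all orders have the closed form (\ref{KOMAR}). With the horizon
area, they determine the metric near the horizon.

The bumblebee black hole has constant Komar mass. It therefore satisfies the
equivalence principle through first order, and every pure power of $\nu/\omega$
cancels. Lorentz violation can be separated from the mass through the multipole
dependence, at order $\omega^{-2}$ in the probabilities and $\omega^{-3}$ in
detailed balance. The first correction to the HBAR entropy is proportional to
$\omega^{-3}A^{-1/2}$.

These results hold at lowest order in the atom--field coupling. They are
asymptotic in the gap, and we have not shown them to be uniform in $l$, in $\nu$
or in the extremal limit. The entropy formula also relies on the master equation
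and the mode prescription of Section VI. The third-order coefficient for a
rotating horizon remains to be found.

\end{document}
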